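# The Wiener density of the Airy line ensemble: an exact formula and the optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dauvergne proved that the increments of the top $k$ parabolic Airy lines on $[0,t]$ have Wiener density $\exp(-\mathsf S+O_k(t^3+\sqrt t\,\mathsf S^{5/6}))$, for an explicit functional $\mathsf S$. We find the next terms of this expansion and reduce the error to $O_k(t^{3/2}+t^{2/3}\mathsf S^{4/9})$. We prove that our error term is optimal among formulas of this type. We also give an exact formula for the density, and show that the logarithm of its supremum has order $k^{5/3}t+kt^3$, uniformly in $k\ge1$ and $t>0$.

## 1. Introduction

Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble, and let $\mathfrak A_i(s)=\mathcal A_i(s)-s^2$. Brownian motions have variance $2$ unless stated otherwise. Let $X_{k,t}$ be the density of $(\mathfrak A_i-\mathfrak A_i(0))_{i\le k}$ on $[0,t]$ with respect to $k$ independent Brownian motions. The constants $C,c>0$ are absolute, and $C_k,c_k>0$ depend only on $k$.

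### Previous results

Corwin and Hammond [CH] showed that $X_{k,t}$ exists. Building on [H], Calvert, Hammond and Hegde [CHH] showed that the density of a single line lies in every $L^p$ with $p<\infty$.

For a continuous $f=(f_1,\dots,f_k)$, Dauvergne's *Tetris map* $\mathsf Tf$ adds a constant to each $f_i$ so that $\min \mathsf Tf_k=0$ and $\min(\mathsf Tf_i-\mathsf Tf_{i+1})=0$ for $i<k$. Put
$$\mathsf S(f)=\tfrac23\sum_i\big(\mathsf Tf_i(0)^{3/2}+\mathsf Tf_i(t)^{3/2}\big).$$
Dauvergne [D, Theorem 1.1] proved that for $t\ge1$,
$$\log X_{k,t}=-\mathsf S+O_k\big(t^3+\sqrt t\,\mathsf S^{5/6}\big).\tag{1}$$
In particular $\|X_{k,t}\|_\infty\le e^{C_kt^3}$. For the lower bound alone he obtained the error $O_k(t^3+t\mathsf S^{2/3})$ [D, Proposition 6.3].

Later work gives modulus of continuity estimates that are uniform in the line index [Wu], and applies Dauvergne's results and methods to the KPZ fixed point [TS1, TS2]. To my knowledge, (1) remains the best two-sided estimate for $X_{k,t}$.

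### New results

We always use the continuous version of $X_{k,t}$ provided by Theorem 2. Given $f$ with $f(0)=0$, set
$$\hat f_i(s)=f_i(s)+s^2,\qquad \tau=\mathsf T\hat f,\qquad a=\tau(0),\qquad b=\tau(t),$$
and define
$$I=\frac23\sum_{i=1}^k\big(a_i^{3/2}+b_i^{3/2}\big)+t\sum_{i=1}^kb_i-\frac{kt^3}3,\qquad \Lambda=kt+\sum_{i=1}^k\big(\sqrt{a_i}+\sqrt{b_i}\big),$$
$$\mathcal E=\min\big(\Lambda^{3/2},\,t^{2/3}\Lambda^{4/3}\big).$$

**Theorem 1.** Let $k\ge1$ and $t\ge1$.

(a) For every $f$,
$$-C_k\,\mathcal E\ \le\ \log X_{k,t}(f)+I-\tfrac43\Lambda^{3/2}\ \le\ C_k\Lambda^{3/4}.$$

(b) For every $\alpha\ge C_kt^2$ there are $f$ and $f'$, both with $a=b=(\alpha,\dots,\alpha)$, such that
$$\log X_{k,t}(f)-\log X_{k,t}(f')\ge c_k\,\mathcal E.$$
Thus no function of $(t,a,b)$ approximates $\log X_{k,t}$ with error $o(\mathcal E)$.

To compare with (1), note that $\tau_i(s)=\mathsf Tf_i(s)+s^2-\delta$ for some $\delta\in[0,t^2]$. Hence $\Lambda\le C_k(t+\mathsf S^{1/3})$ and
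$$\mathcal E\le C_k\big(t^{3/2}+t^{2/3}\mathsf S^{4/9}\big).$$
It also follows that (1) holds with the two-sided error $O_k(t^3+t\mathsf S^{2/3})$. For fixed $t$, Theorem 1 gives
$$\log X_{k,t}=-\mathsf S-t\sum_i\mathsf Tf_i(t)+\frac43\Big(\sum_i\big[\sqrt{\mathsf Tf_i(0)}+\sqrt{\mathsf Tf_i(t)}\big]\Big)^{3/2}+O_{k,t}\big(1+\mathsf S^{4/9}\big),$$
and the exponent $4/9$ is sharp.

For the exact formula, let $W$ be the $\sigma$-finite law of Brownian motion on $[0,t]$ started from Lebesgue measure. Put
$$K_t(x,y)=\int_0^\infty e^{-tr}\operatorname{Ai}(x+r)\operatorname{Ai}(y+r)\,dr.$$
Call a vector, or a tuple of paths, *ordered* if it is strictly decreasing in the index. Let $x,y\in\mathbb R^k$ be ordered, and let $q:[0,t]\to\mathbb R\cup\{\infty\}$ be lower semicontinuous with $q(0)=x_k$ and $q(t)=y_k$. Write $\mathrm{Hit}(q)=\{\gamma:\gamma(s)\ge q(s)\text{ for some }s\}$ and define
$$\Phi(x,y,q)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\mathrm{Hit}(q)^m}\det[K_t(x_i,y_j)]_{i,j=1}^{k+m}\prod_{l=1}^me^{-\int_0^t\gamma_l}\,W(d\gamma_l),\tag{2}$$
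where $x_{k+l}=\gamma_l(0)$ and $y_{k+l}=\gamma_l(t)$. For a $k$-tuple of paths $g$, let $\Phi(g)=\Phi(g(0),g(t),g_k)$ if $g$ is ordered, and $\Phi(g)=0$ otherwise. Let $p$ be the density of $(\mathcal A_1(0),\dots,\mathcal A_k(0))$.

**Theorem 2.** Let $k\ge1$ and $t>0$. The series (2) converges absolutely, and
$$0\le\Phi(x,y,q)\le\sqrt{p(x)p(y)}.\tag{3}$$
The law of $(\mathcal A_1,\dots,\mathcal A_k)$ on $[0,t]$ is $\Phi(g)e^{-\sum_i\int g_i}W^{\otimes k}(dg)$. A continuous version of the Wiener density is
$$X_{k,t}(f)=e^{kt^3/3}\int_{\mathbb R^k}e^{-t\sum_i(x_i+\hat f_i(t))}\,\Phi(x+\hat f)\,dx.\tag{4}$$

**Theorem 3.** For all $k\ge1$ and $t>0$,
$$c\,k^{5/3}t\ \le\ \log\|X_{k,t}\|_\infty-\frac{kt^3}3\ \le\ \frac12\log\mathbb E\,e^{-2t\sum_{i\le k}\mathcal A_i(0)}\ \le\ C\big(k^{5/3}t+(kt)^{3/2}\big).$$
Since $(kt)^{3/2}=(k^{5/3}t)^{3/4}(kt^3)^{1/4}$, it follows that $\log\|X_{k,t}\|_\infty\asymp k^{5/3}t+kt^3$, with absolute constants.

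The proof of (1) uses Gibbs resampling. We instead integrate out the lower lines of a stationary Dyson process. The $k=0$ analogue of (2) is a form of the continuum statistics formula of [CQR, BCR]. For earlier uses of correlation inequalities in upper tail problems for line ensembles, see [GH].

*Remark.* The increments of the stationary ensemble have density $X_{k,t}(f)\exp\big(\sum_i(tb_i-\int\tau_i)-kt^3/3\big)$ at $\hat f$. This is bounded, by Theorem 1 or already by (1). The contrary side remark in the arXiv version of [D] (Remark 1.5) is therefore incorrect.

## 2. The Dyson process and the inputs

Fix $k$ and $t$. For $N>k$ put
$$n=N-k,\qquad\omega=\tfrac12N^{-1/3},\qquad L=2N^{2/3},\qquad V(x)=x+\omega^2x^2=\omega^2\big((x+L)^2-L^2\big).$$
Let $W_V(d\gamma)=e^{-\int_0^tV(\gamma)}W(d\gamma)$.

The operator $-\partial^2+V$ has orthonormal Hermite eigenfunctions $\varphi_j$, $j\ge0$. Its eigenvalues $\varepsilon_j=(2j+1-2N)\omega$ are negative exactly when $j<N$. For $\nu\in\{n,N\}$ let $e_\nu=\sum_{j<\nu}\varepsilon_j$, so that $e_n-e_N=k^2\omega$.

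With $\Delta(v)=\prod_{i<j}(v_i-v_j)_+$, set
$$\Omega_\nu(v)=\big|\det[\varphi_{j-1}(v_i)]_{i,j\le\nu}\big|\,\mathbf 1(v\text{ ordered})=c_\nu\Delta(v)e^{-\omega\sum_i(v_i+L)^2/2},$$
where $c_\nu$ is a normalizing constant, and
$$\mathbb P_\nu(du)=e^{te_\nu}\,\Omega_\nu(u(0))\,\Omega_\nu(u(t))\,\mathbf 1(u\text{ ordered})\,W_V^{\otimes\nu}(du).\tag{5}$$
This is the ground state representation of the stationary Dyson process. The process is reversible, has the GUE marginal $\Omega_\nu^2$, and is the non-colliding strong solution of
$$du_j=dB_j+\sum_{l\ne j}\frac{2\,ds}{u_j-u_l}-2\omega(u_j+L)\,ds.\tag{6}$$
We write $\lambda$ for a sample from $\mathbb P_N$. We use the following known facts.

**(F1)** Under either $\mathbb P_N$ or $\mathbb P_n$, any fixed number of top paths converge in law, uniformly on $[0,t]$, to the top lines of $\mathcal A$ [CH, DV]. (The cited statement concerns standard Dyson Brownian motion $\beta$, and $u(s)+L=(2\omega)^{-1/2}e^{-2\omega s}\beta(e^{4\omega s})$.) Also, for $t\ge0$ the extended Hermite kernel converges pointwise [TW, AvM]:
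$$K_t^N(x,y):=\sum_{j<N}e^{t\varepsilon_j}\varphi_j(x)\varphi_j(y)\longrightarrow K_t(x,y).$$

**(F2)** For $i\le k$ and $r>0$ we have $\mathbb P_N(|\lambda_i(0)|>r)\le C_ke^{-c_kr^{3/2}}$, uniformly in $N$ [DV, Theorem 3.1]. For $y_1\ge\dots\ge y_k$, by [D, Lemma 2.1],
$$\mathbb P(\mathcal A_i(0)\ge y_i\text{ for all }i\le k)\le C_ke^{-\frac43\sum_i(y_i)_+^{3/2}}.$$

**(F3)** Let $\sigma(dw)=\pi^{-1}\sqrt{(-V(w))_+}\,dw$, the semicircle measure of mass $N$. Then $|\mathbb E_N\#\{j:\lambda_j(0)>w\}-\sigma(w,\infty)|\le C$ for all $w$ and $N$ [GT].

**(F4)** As $h\to\infty$, $\mathbb P(\mathcal A_1(0)\le-h)\sim ch^{-1/8}e^{-h^3/12}$ [DIK]. By Laplace's method, for $\theta\ge0$,
$$\log\mathbb Ee^{-\theta\mathcal A_1(0)}=\tfrac43\theta^{3/2}+O(\log(2+\theta)).$$

**(F5)** Let $\mathfrak A'_1$ be an independent copy of $\mathfrak A_1$ and let $\epsilon>0$. The metric composition law [DOV] gives
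$$\max_y\big[\mathfrak A_1(y)+\epsilon^{1/3}\mathfrak A_1'(\epsilon^{-2/3}y)\big]\overset d=(1+\epsilon)^{1/3}\mathcal A_1(0).$$

We also need two standard monotonicity properties, whose proofs we include.

**Lemma 4.**

(a) Under $\mathbb P_\nu$, the event $\{u_j\le q\text{ on }[0,t]\}$, with $q$ continuous, is nonnegatively correlated with every nonnegative decreasing function of $(u(0),u(t))$.

(b) The $n$-particle process $u$ started from $(\lambda_{k+1}(0),\dots,\lambda_N(0))$ can be coupled with $\lambda$ so that $u_j\ge\lambda_{k+j}$ at all times.

*Proof.* (a) In (5), replace the integrals of $V$ by dyadic Riemann sums, and impose the ordering only at the partition times. The values at these times then have a density that is a product of one-variable factors and log-concave functions of differences of two variables. This density is log-supermodular, so the FKG inequality holds [KR].

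By dominated convergence, the normalized measures converge to $\mathbb P_\nu$ in total variation. So FKG holds under $\mathbb P_\nu$ for bounded monotone functions of finitely many dyadic values. Monotone limits give (a).

(b) Drive $u_j$ and $\lambda_{k+j}$ by the same Brownian motion in (6). Then $z_j=u_j-\lambda_{k+j}$ satisfies $z(0)=0$ and
$$z_j'=\sum_{l\ne j}\frac{2(z_l-z_j)}{(u_j-u_l)(\lambda_{k+j}-\lambda_{k+l})}-2\omega z_j+\sum_{i\le k}\frac2{\lambda_i-\lambda_{k+j}}.$$
This is a linear system with continuous coefficients, positive off-diagonal entries and positive forcing. Hence $z\ge0$. ∎

## 3. Proof of Theorem 2

For ordered $v\in\mathbb R^n$ let $G_x(v)=\Omega_N(x,v)/\Omega_n(v)$. Define
$$\Phi_N(x,y,q)=e^{-k^2\omega t}\,\mathbb E_n\big[G_x(u(0))\,G_y(u(t));\ u_1<q\text{ on }[0,t]\big].\tag{7}$$
By (5), the top $k$ paths under $\mathbb P_N$ have law $\Phi_N(g)W_V^{\otimes k}(dg)$, where $\Phi_N(g)$ is defined in the same way as $\Phi(g)$.

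The function $p_N(x)=\mathbb E_nG_x(u(0))^2$ is the density of $(\lambda_i(0))_{i\le k}$. By Cauchy–Schwarz,
$$0\le\Phi_N(x,y,q)\le\sqrt{p_N(x)p_N(y)}.\tag{8}$$

**The series for finite $N$.** Write $\rho_m=\det[K_t^N(x_i,y_j)]_{i,j\le m}$, with $x_{k+l},y_{k+l}$ as in (2). When the endpoints are ordered, $\rho_N$ equals $e^{te_N}$ times the product of the two factors $\Omega_N$.

The Karlin–McGregor switching of two paths at their first meeting preserves $W_V^{\otimes n}$ and the condition of staying below $q$. It reverses the sign of $\rho_N$. So intersecting configurations cancel, and
$$\Phi_N(x,y,q)=\frac1{n!}\int\rho_N\prod_{l=1}^n\big(1-\mathbf 1_{\mathrm{Hit}(q)}(\gamma_l)\big)W_V(d\gamma_l).$$
By Feynman–Kac, $\int\varphi_i(\gamma(0))\,e^{t\varepsilon_j}\varphi_j(\gamma(t))\,W_V(d\gamma)=\delta_{ij}$. Hence integrating out the last path in $\rho_{m+1}$ gives $(N-m)\rho_m$. Expanding the product, we obtain
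$$\Phi_N(x,y,q)=\sum_{m=0}^n\frac{(-1)^m}{m!}\int_{\mathrm{Hit}(q)^m}\rho_{k+m}\,dW_V^{\otimes m}.\tag{9}$$

**The limit.** For $r>0$, use $\varepsilon_j<0$ for $j<N$, and then Feynman–Kac with $V(x)\ge x$:
$$K_t^N(x,x)\le\sum_{j\ge0}e^{-r\varepsilon_j}\varphi_j(x)^2\le(4\pi r)^{-1/2}e^{r^3/12-rx}.\tag{10}$$
Take $r=1$. The Gram–Hadamard inequality then gives $|\rho_m|\le\prod_{i\le m}e^{-(x_i+y_i)/2}$.

Write $\gamma=\gamma(0)+B$. On $\mathrm{Hit}(q)$ we have $\gamma(0)\ge\min q-\|B\|_\infty$, so
$$\int_{\mathrm{Hit}(q)}e^{-(\gamma(0)+\gamma(t))/2-\int\gamma}\,W(d\gamma)\le e^{-(1+t)\min q}\,\mathbb Ee^{2(1+t)\|B\|_\infty}<\infty.$$
Thus (2) converges absolutely. By (F1) and dominated convergence, $\Phi_N\to\Phi$ pointwise, with a uniform bound when $x$, $y$ and $\min q$ are bounded.

The same argument with $t=0$, in which paths are points, gives $p_N\to p$ pointwise, with $p$ continuous on ordered vectors. So (8) implies (3). Testing against bounded continuous functions of bounded support and using (F1) identifies the law of $(\mathcal A_i)_{i\le k}$.

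**The Wiener density.** Substitute $g_i=\mathfrak g_i+s^2$. The Cameron–Martin factor for one path is
$$\exp\Big(-\int_0^ts\,d\mathfrak g_i-\frac{t^3}3\Big)=\exp\Big(-t\mathfrak g_i(t)+\int_0^t\mathfrak g_i-\frac{t^3}3\Big).$$
Its product with $e^{-\int g_i}$ is $e^{-tg_i(t)+t^3/3}$. Integrating over the starting point gives (4).

It remains to prove continuity. For continuous $q$, translation invariance gives $W(\max(\gamma-q)=0)=0$. Hence $\Phi(g)$ is continuous on ordered $g$. So if $f^j\to f$ uniformly, the integrands in (4) converge for almost every $x$.

By (3), the integrands are dominated by $\sqrt{p(x)}\,\chi(x+\hat f^j(t))$, where $\chi(y)=\sqrt{p(y)}e^{-t\sum y_i}$ lies in $L^2$ by (F2). These dominating functions converge in $L^1$, because translation is continuous in $L^2$. Therefore the integrals converge. ∎

## 4. Lower tail estimates

The Airy kernel $K_0$ is the orthogonal projection of $L^2(\mathbb R)$ onto the functions $\psi=\int_0^\infty\phi(r)\operatorname{Ai}(\cdot+r)\,dr$ with $\phi\in L^2(0,\infty)$.

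**Lemma 5.** Let $H\ge0$ and $\Theta(z)=\frac43(z+H)^{3/2}-2H(z+H)^{1/2}$. Every real $\psi$ in the range of $K_0$ satisfies
$$\int_{-H}^\infty\psi^2e^{\Theta}\le\int_{-\infty}^{-H}\psi^2.$$

*Proof.* The function $\psi$ is entire. Work in the closed upper half-plane with principal branches. There $|\operatorname{Ai}(z)|\le C|e^{-\frac23z^{3/2}}|$.

The function $r\mapsto\operatorname{Re}(z+r)^{3/2}$ is nondecreasing, and its derivative is at least $3/2$ for $r\ge|z|+1$. By Cauchy–Schwarz,
$$|\psi(z)|^2\le C\|\phi\|_2^2\,(1+|z|)\,|e^{-\frac43z^{3/2}}|.$$
Also, $\Theta(z)-\frac43z^{3/2}$ is bounded. So for $\epsilon>0$ the function
$$\psi(z)^2e^{\Theta(z)}\big(1+\epsilon\sqrt{z+H}\big)^{-6}$$
is $O(|z|^{-2})$. By Cauchy's theorem its integral over $\mathbb R$ vanishes. It is nonnegative on $(-H,\infty)$. On $(-\infty,-H)$, where $\Theta$ is purely imaginary, its modulus is at most $\psi^2$. Let $\epsilon\downarrow0$. ∎

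**Lemma 6.** For $H\ge1$, $d>0$ and integers $k,m\ge1$,
$$\mathbb P(\mathcal A_{k+1}(0)\le-H)\le e^{-H^3/12+CkH^{3/2}},\tag{11}$$
$$\mathbb P\big(\mathcal A_{k+1}(0)\le-H+d,\ \mathcal A_m(0)\le-H\big)\le e^{-H^3/12+CkH^{3/2}+m(2H\sqrt d+C\log(2H))}.\tag{12}$$

*Proof.* Let $J=(-H,\infty)$, and let $\mu_l\in(0,1)$ be the nonzero eigenvalues of $K_0$ restricted to $J$. The limit of (10) with $r=1/H$ gives $\sum_l\mu_l\le CH^{3/2}$.

Applying $K_0$ to the eigenfunctions and normalizing gives real unit vectors $\psi_l$ in the range of $K_0$ with $\int_{J^c}\psi_l^2=1-\mu_l$. The Janossy densities of the Airy points in $J$ are
$$\mathbb P(\mathcal A_1(0)\le-H)\det[\mathsf R(x_i,x_j)],\qquad \mathsf R(x,y)=\sum_l\frac{\psi_l(x)\psi_l(y)}{1-\mu_l}.$$

For $U\subset J$ put $\varrho(U)=\int_U\mathsf R(x,x)\,dx$. Its $l$th summand is at most $2\mu_l$ if $\mu_l\le1/2$. By Lemma 5, it is always at most $\sup_Ue^{-\Theta}$. Therefore
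$$\varrho(U)\le CH^{3/2}\max\big(1,\sup\nolimits_Ue^{-\Theta}\big).$$
We have $-\Theta\le\frac{2\sqrt2}3H^{3/2}$ on $J$, and $-\Theta\le2H\sqrt d$ on $U=(-H,-H+d]$.

By Hadamard's inequality, the probability of exactly $i$ points in $J\setminus U$ and $j$ points in $U$ is at most
$$\mathbb P(\mathcal A_1(0)\le-H)\,\frac{\varrho(J)^i}{i!}\,\frac{\varrho(U)^j}{j!}.$$
Summing over $i\le k$ and $j\le m$ and using (F4) gives (12). Taking $U=\emptyset$ gives (11). ∎

The right side of (11) is at most $e^{-H^3/24}$ when $H\ge Ck^{2/3}$. Integrating (11), and using $\max_{H\ge0}(\theta H-H^3/12)=\frac43\theta^{3/2}$, we get
$$\log\mathbb Ee^{-\theta\mathcal A_{k+1}(0)}\le C(k^{2/3}\theta+\theta^{3/2})\qquad(\theta\ge0),\tag{13}$$
$$\log\mathbb Ee^{-\theta\mathcal A_{k+1}(0)}\le\tfrac43\theta^{3/2}+C_k\theta^{3/4}\qquad(\theta\ge1).\tag{14}$$

**Lemma 7.** Let $Q_\epsilon=\max_y[\mathcal A_1(y)-2y^2/\epsilon]$. For $0<\epsilon\le1$ and $\theta\ge0$,
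$$\log\mathbb Ee^{-\theta Q_\epsilon}\ge\tfrac43(1-\sqrt\epsilon)\theta^{3/2}-C\log(2+\theta).$$
Moreover, $\mathbb E\max_{[0,t]}\mathcal A_1\le C\sqrt t$ for $t\ge1$.

*Proof.* Evaluate the bracket in (F5) at the leftmost maximizer $y^*$ for $Q_\epsilon$. Since $1+1/\epsilon\le2/\epsilon$, the value is at least $Q_\epsilon+\epsilon^{1/3}\zeta$, where $\zeta=\mathcal A_1'(\epsilon^{-2/3}y^*)$. By stationarity, $\zeta$ is independent of $\mathcal A_1$ and has the law of $\mathcal A_1(0)$. Hence
$$\mathbb Ee^{-\theta Q_\epsilon}\cdot\mathbb Ee^{-\theta\epsilon^{1/3}\mathcal A_1(0)}\ge\mathbb Ee^{-\theta(1+\epsilon)^{1/3}\mathcal A_1(0)},$$
and (F4) gives the first claim.

The same domination shows that $(Q_1)_+\in L^2$, and so $(\max_{[0,1]}\mathcal A_1)_+\in L^2$. For the second claim, cover $[0,t]$ by $\lceil t\rceil$ unit intervals, bound the maximum by the $\ell^2$ norm of the positive parts of the maxima on these intervals, and use stationarity. ∎

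The next lemma is needed only for optimality.

**Lemma 8.** For $\ell\ge1/3$ and $h\ge C_k$,
$$\mathbb P\Big(\max_{[0,\ell]}\mathcal A_{k+1}\le-h\Big)\le\exp\Big(-\frac{h^3}{12}-c_k\min\big(h^3,\ell^{2/3}h^{8/3}\big)\Big).$$

*Proof.* By shortening the interval, we may assume $\ell\le\sqrt h/64$. By stationarity, we may use the interval $[-\ell/2,\ell/2]$. Set
$$d=(h\ell)^{2/3}/64,\qquad H=h+d,\qquad m=\lfloor h\sqrt d/32\rfloor.$$
Then $\ell^2\le d\le h$. For large $h$ we have $m\ge h\sqrt d/64$, and hence $m\ell/2\ge4d^2$. It suffices to prove the bound $\exp(-h^3/12-c_kh^2d)$.

First suppose that $\mathcal A_m\le-H$ at one of the two endpoints. We have
$$H^3/12\ge h^3/12+h^2d/4,\qquad 2mH\sqrt d\le h^2d/8,\qquad H^{3/2}+m\log(2H)=o(h^2d).$$
So by (12), this case contributes at most $2\exp(-h^3/12-h^2d/16)$.

Otherwise, the event
$$E=\{\mathcal A_{k+1}(-\ell/2)\le-h,\ \mathcal A_m(\pm\ell/2)>-H\}$$
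occurs. Condition on the ensemble outside $\{1,\dots,m\}\times(-\ell/2,\ell/2)$. We use the Brownian Gibbs property and the monotone coupling [CH, Lemmas 2.6 and 2.7]. On $E$, the top $m$ lines of $\mathfrak A$ dominate $m$ non-intersecting bridges that all start and end at $-H-\ell^2/4$.

At time $0$, these bridges equal $-H-\ell^2/4$ plus the eigenvalues of an $m\times m$ GUE matrix with spectral edge $2\sqrt{m\ell/2}\ge4d$. If $\mathcal A_{k+1}(0)\le-h$, then at most $k$ of these eigenvalues exceed $2d$, which is at most half the edge. By the speed $m^2$ large deviation principle for the empirical spectral measure [BG], this has probability at most $e^{-cm^2}$ when $m\ge C_k$.

Finally, $\mathbb P(E)\le e^{-h^3/12+C_kh^{3/2}}$ by (11), and $m^2\ge ch^2d$. ∎

## 5. Reduction to a Laplace transform

In Sections 5 and 6 we take $t\ge1$, so $\Lambda\ge t\ge1$. Define
$$M_j=\max_{s\in[0,t]}\big(\mathcal A_j(s)-\tau_k(s)\big).$$
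Since $\min\tau_k=0$, the variable $M_j$ stochastically dominates $\mathcal A_j(0)$, and $M_1\le\max_{[0,t]}\mathcal A_1$. By Jensen's inequality and Lemma 7,
$$\mathbb Ee^{-\Lambda M_1}\ge e^{-C\Lambda^{3/2}}.\tag{15}$$

**Proposition 9.** For every $f$,
$$e^{-C_k\Lambda}\,\mathbb Ee^{-\Lambda M_1}\ \le\ e^IX_{k,t}(f)\ \le\ C_k\,\mathbb Ee^{-\Lambda M_{k+1}}.$$

By the definition of $\mathsf T$, the tuple $\tau+z$ is ordered exactly when $z\in\mathbb R^k$ is ordered. So (4) reads
$$e^IX_{k,t}(f)=e^{\frac23\sum_i(a_i^{3/2}+b_i^{3/2})}\int_{z_1>\dots>z_k}e^{-t\sum_iz_i}\,\Phi(a+z,b+z,\tau_k+z_k)\,dz.\tag{16}$$

### 5.1 The upper bound

Let $\eta=1/\Lambda$ and $r\in\eta\mathbb Z$. Let $D_r$ be the set of ordered $z$ with $r\le z_k<r+\eta$, and put $q=\tau_k+r+\eta$. By (7) and Cauchy–Schwarz,
$$\int_{D_r}\Phi_N(a+z,b+z,\tau_k+z_k)\,dz\le\sqrt{\Gamma_0(a)\Gamma_t(b)},$$
where
$$\Gamma_s(a)=\int_{\{x_i\ge a_i+r\ \forall i\}}\mathbb E_n\big[G_x(u(s))^2;\ u_1\le q\big]\,dx.$$

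Since $G_x^2\Omega_n^2=\Omega_N(x,\cdot)^2$, the quantity $\Gamma_0(a)$ is a probability. It is the probability that $\lambda_i(0)\ge a_i+r$ for all $i\le k$, and that the $n$-particle process started from the remaining points stays below $q$. By Lemma 4(b) and then Lemma 4(a),
$$\begin{aligned}\Gamma_0(a)&\le\mathbb P_N\big(\lambda_i(0)\ge a_i+r\ \forall i\le k,\ \lambda_{k+1}\le q\big)\\&\le\mathbb P_N\big(\lambda_i(0)\ge a_i+r\ \forall i\le k\big)\,\mathbb P_N(\lambda_{k+1}\le q).\end{aligned}$$
Both events are closed, so (F1) and (F2) give
$$\limsup_N\Gamma_0(a)\le C_ke^{-\frac43\sum_i(a_i+r)_+^{3/2}}\,\mathbb P(M_{k+1}\le r+\eta).$$
By reversibility, $\Gamma_t(b)$ obeys the same bound with $b$ in place of $a$.

Convexity gives $\frac23(a_i+r)_+^{3/2}\ge\frac23a_i^{3/2}+r\sqrt{a_i}$, and likewise for $b_i$. Also $e^{-t\sum z_i}\le e^{-ktr}$ on $D_r$. By Fatou's lemma and (16),
$$e^IX_{k,t}(f)\le C_k\sum_{r\in\eta\mathbb Z}e^{-\Lambda r}\,\mathbb P(M_{k+1}\le r+\eta)\le\frac{C_k\,e}{1-e^{-1}}\,\mathbb Ee^{-\Lambda M_{k+1}}.\qquad∎$$

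### 5.2 A pointwise lower bound for $\Phi$

**Lemma 10.** Let $\kappa(\xi)=\frac23\xi_+^{3/2}+C_k(1+\xi_-^{3/2})\log(2+|\xi|)$, with $C_k$ large enough. For continuous $q$,
$$\Phi(x,y,q)\ge\Delta(x)\Delta(y)\,e^{-C_kt-\sum_i(\kappa(x_i)+\kappa(y_i))}\ \mathbb P(\mathcal A_1<q-1\text{ on }[0,t]).$$

*Proof.* **Step 1: separating the barrier.** For real $w$ write $\log_+w=\log\max(w,1)$. Set
$$Y(\xi,v)=\sum_{j=1}^n\log_+(\xi-v_j)-\frac\omega2(\xi+L)^2,\qquad\tilde G_x(v)=\frac{c_N}{c_n}\Delta(x)\,e^{\sum_iY(x_i,v)}.$$
Then $\tilde G_x$ is decreasing in $v$. Also $G_x\le\tilde G_x$, with equality when $v_1\le x_k-1$. By (7) and Lemma 4(a),
$$\Phi_N(x,y,q)\ge e^{-k^2\omega t}\,\mathbb E_n\big[\tilde G_x(u(0))\tilde G_y(u(t))\big]\,\mathbb P_n(u_1\le q-1).\tag{17}$$
By (F1), the lower limit of the last factor is at least $\mathbb P(\mathcal A_1<q-1)$. It remains to bound the expectation.

**Step 2: a change of measure.** Write $\lambda=(\gamma,u)$, where $\gamma$ consists of the top $k$ paths. Let $\pi_0(z)=2^{-k}e^{-\sum|z_i|}$, so that $\pi_0(\gamma(0))W^{\otimes k}(d\gamma)\,\mathbb P_n(du)$ is a probability measure. By (5) and $V(w)\ge w$, the density of $\mathbb P_N$ with respect to this measure is at most
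$$\pi_0(\gamma(0))^{-1}e^{-\sum_i\int\gamma_i}\,\tilde G_{\gamma(0)}(u(0))\,\tilde G_{\gamma(t)}(u(t)).$$
Change measure to $\mathbb P_N$ and apply Jensen's inequality. By stationarity and (F2),
$$\log\mathbb E_n\big[\tilde G_x(u(0))\tilde G_y(u(t))\big]\ge-C_kt+\mathcal J(x)+\mathcal J(y),\tag{18}$$
where
$$\mathcal J(x)=\log\Delta(x)-\mathbb E_N\log\Delta(\gamma)+\sum_{i\le k}\mathbb E_N\big[Y(x_i,u)-Y(\gamma_i,u)\big].$$
Here, and for the rest of the proof, $\gamma$ and $u$ are evaluated at time $0$.

By (F2), $\mathbb E_N\log_+\Delta(\gamma)\le C_k$. After enlarging the constant in $\kappa$, it therefore suffices to show, for each fixed $\xi$ and each $i\le k$, that
$$\liminf_N\mathbb E_N[Y(\xi,u)-Y(0,u)]\ge-\kappa(\xi),\qquad\mathbb E_N\big[Y(\gamma_i,u)-Y(0,u)\big]_+\le C_k.\tag{19}$$

**Step 3: comparison with the semicircle law.** Define
$$\bar Y(\xi)=\int\log_+(\xi-w)\,\sigma(dw)-\frac\omega2(\xi+L)^2,\qquad\mathcal D(w)=\#\{j:u_j>w\}-\sigma(w,\infty),$$
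and let $\phi_\xi(w)=\log_+(\xi-w)-\log_+(-w)$. Integration by parts gives
$$Y(\xi,u)-Y(0,u)=\bar Y(\xi)-\bar Y(0)+R(\xi),\qquad R(\xi)=\int\phi_\xi'(w)\mathcal D(w)\,dw.$$
Directly from the definition of $\phi_\xi$,
$$\int|\phi_\xi'|=2\log(1+|\xi|),\qquad|\phi_\xi'(w)|\le C(1+|\xi|)^2(1+|w|)^{-2}.$$

Removing $k$ points changes a counting function by at most $k$. So (F3) gives $|\mathbb E_N\mathcal D(w)|\le C_k$. The variance of a GUE counting function is at most its mean, because the process is determinantal with a Hermitian kernel. Since $\sigma(w,\infty)\le|w|^{3/2}$, we get $\|\mathcal D(w)\|_{L^2}\le C_k(1+|w|)^{3/4}$.

Thus $Z=\int|\mathcal D(w)|(1+|w|)^{-2}dw$ satisfies $\|Z\|_{L^2}\le C_k$, and
$$|\mathbb E_NR(\xi)|\le C_k\log(2+|\xi|),\qquad|R(\xi)|\le C(1+|\xi|)^2Z\quad\text{for all }\xi.\tag{20}$$

The logarithmic potential of the semicircle law is classical. For some constant $\beta_N$,
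$$\int\log|\xi-w|\,\sigma(dw)-\frac\omega2(\xi+L)^2=\beta_N-\int_0^{\xi_+}\sqrt V\qquad(\xi\ge-2L).$$
By symmetry about $-L$, the left side is at most $\beta_N$ for every $\xi$. Since $\sigma$ has density at most $\sqrt{w_-}$, the left side differs from $\bar Y(\xi)$ by at most
$$\int_{w>\xi-1}\big|\log|\xi-w|\big|\,\sigma(dw)\le C(1+\xi_-^{3/2})\log(2+|\xi|).$$

As $\int_0^{\xi_+}\sqrt V\to\frac23\xi_+^{3/2}$, these facts and (20) give the first bound in (19). They also give
$$Y(\gamma_i,u)-Y(0,u)\le C(1+|\gamma_i|)^2(1+Z).$$
The second bound in (19) now follows from Cauchy–Schwarz and (F2). ∎

### 5.3 The lower bound in Proposition 9

We have
$$\mathbb Ee^{-\Lambda M_1}=\int_{\mathbb R}\Lambda e^{-\Lambda r}\,\mathbb P(M_1\le r)\,dr.$$
For $r<0$, (F4) gives $\mathbb P(M_1\le r)\le Ce^{-|r|^3/12}$. So if $R_0\ge5$, the range $|r|>R_0\sqrt\Lambda$ contributes at most $Ce^{-R_0\Lambda^{3/2}}$. By (15), this is at most half of the total when $R_0$ is a large absolute constant. Hence some $r$ with $|r|\le R_0\sqrt\Lambda$ satisfies
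$$e^{-\Lambda r}\,\mathbb P(M_1\le r)\ge c\Lambda^{-3/2}\,\mathbb Ee^{-\Lambda M_1}.\tag{21}$$

Restrict the integral in (16) to the unit box
$$0\le z_i-r-2(k+1-i)\le1,\qquad i\le k.$$
On this box, $\Delta(a+z)\ge1$ and $\Delta(b+z)\ge1$. Also, $M_1\le r$ implies $\mathcal A_1<\tau_k+z_k-1$ on $[0,t]$.

Since $\xi\mapsto\sqrt{\xi_+}$ is $\frac12$-Hölder,
$$\tfrac23(a_i+z_i)_+^{3/2}\le\tfrac23a_i^{3/2}+z_i\sqrt{a_i}+\tfrac23|z_i|^{3/2}.$$
Moreover $(a_i+z_i)_-\le|z_i|\le C_k\sqrt\Lambda$ and $a_i\le\Lambda^2$. It follows that
$$\kappa(a_i+z_i)\le\tfrac23a_i^{3/2}+r\sqrt{a_i}+C_k\Lambda,$$
and likewise for $b_i$. Finally, $t\sum z_i\le ktr+C_k\Lambda$. Lemma 10 and (16) now give
$$e^IX_{k,t}(f)\ge e^{-C_k\Lambda}e^{-\Lambda r}\,\mathbb P(M_1\le r).$$
Together with (21), this completes the proof. ∎

## 6. Proof of Theorem 1

**(a)** The upper bound follows from Proposition 9 and (14), since $M_{k+1}$ stochastically dominates $\mathcal A_{k+1}(0)$.

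For the lower bound, note that $\Lambda\le\mathcal E$. By Proposition 9 it suffices to show
$$\log\mathbb Ee^{-\Lambda M_1}\ge\tfrac43\Lambda^{3/2}-C\mathcal E.$$
If $\Lambda\le t^4$, then $\mathcal E=\Lambda^{3/2}$ and this is (15). If $\Lambda>t^4$, take $\epsilon=t^{4/3}\Lambda^{-1/3}<1$. Then $M_1\le Q_\epsilon+2t^2/\epsilon$, and Lemma 7 gives the claim because
$$\sqrt\epsilon\,\Lambda^{3/2}=\Lambda t^2/\epsilon=t^{2/3}\Lambda^{4/3}=\mathcal E.$$

**(b)** Let $\phi$ be continuous on $[0,t]$, with $\min\phi=0$ and $\phi(0)=\phi(t)=\alpha$. If $\hat f_i=\phi-\alpha$ for all $i$, then $\tau_i=\phi$ for all $i$, and $\Lambda=kt+2k\sqrt\alpha$. By choosing the constant in $\alpha\ge C_kt^2$, we can make $\Lambda/t$ as large as we wish.

For $f$, take $\phi(s)=\alpha(2s/t-1)^2$. By stationarity, $M_1$ is stochastically dominated by $Q_\epsilon$ with $\epsilon=t^2/\alpha$. Proposition 9 and Lemma 7 give
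$$\log X_{k,t}(f)+I\ge\tfrac43\Lambda^{3/2}-C_k\big(t\Lambda^{1/2}+\Lambda\big).\tag{22}$$

For $f'$, take any $\phi$ that vanishes on $[t/3,2t/3]$. Write
$$\mathbb Ee^{-\Lambda M_{k+1}}=\int_{\mathbb R}\Lambda e^{\Lambda h}\,\mathbb P(M_{k+1}\le-h)\,dh.$$
The range $h\le\sqrt\Lambda$ contributes at most $e^{\Lambda^{3/2}}$. For $h>\sqrt\Lambda$, Lemma 8 with $\ell=t/3$ gives $\mathbb P(M_{k+1}\le-h)\le e^{-h^3/12-c_k\mathcal E}$. Since $\mathcal E\le\Lambda^{3/2}$, Proposition 9 yields
$$\log X_{k,t}(f')+I\le\tfrac43\Lambda^{3/2}-c_k\mathcal E+C_k\log(2+\Lambda).\tag{23}$$

Finally, $(t\Lambda^{1/2}+\Lambda)/\mathcal E\le2(t/\Lambda)^{1/3}$. So (22) and (23) imply (b) when $\Lambda/t$ is large. ∎

Because $X_{k,t}$, $a$ and $b$ are continuous in $f$, the discrepancy in (b) persists on open sets, and these have positive Wiener measure.

## 7. Proof of Theorem 3

Here $t>0$ is arbitrary.

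**Upper bounds.** By (3), (4) and Cauchy–Schwarz,
$$e^{-kt^3/3}X_{k,t}(f)\le\Big(\int p(x)\,dx\Big)^{1/2}\Big(\int p(y)e^{-2t\sum y_i}\,dy\Big)^{1/2}=\Big(\mathbb Ee^{-2t\sum_{i\le k}\mathcal A_i(0)}\Big)^{1/2}.$$
Now use $\sum_{i\le k}\mathcal A_i\ge k\mathcal A_{k+1}$ and (13) with $\theta=2kt$.

**Lower bound.** Let $q_x$ equal $x_k$ at times $0$ and $t$, and $+\infty$ on $(0,t)$. Take $\hat f_i(s)=\beta s(t-s)$ for all $i$, and let $\beta\to\infty$. The sets $\mathrm{Hit}(x_k+\hat f_k)$ decrease to $\mathrm{Hit}(q_x)$. So dominated convergence in (2) gives $\Phi(x+\hat f)\to\Phi(x,x,q_x)$ for ordered $x$.

Since $X_{k,t}$ is continuous, its essential supremum is its supremum. Fatou's lemma gives
$$e^{-kt^3/3}\|X_{k,t}\|_\infty\ge\int e^{-t\sum x_i}\Phi(x,x,q_x)\,dx=\lim_N\int e^{-t\sum x_i}\Phi_N(x,x,q_x)\,dx,\tag{24}$$
where the integrals run over ordered $x$. The equality holds because the convergence is bounded on bounded sets, while the tails are uniformly small by (8) and (F2).

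Let $\mathsf H$ be the operator $\sum_{j\le n}(-\partial_j^2+V(v_j))$ on ordered $v\in\mathbb R^n$, with Dirichlet boundary conditions. Let $\mathcal Q$ be its quadratic form. The function $\psi_x=\Omega_N(x,\cdot)$ is Lipschitz and vanishes on the boundary, and both it and its gradient have Gaussian decay. So it lies in the form domain. Also $\|\psi_x\|_2^2=p_N(x)$.

By Feynman–Kac and Jensen's inequality for the spectral measure of $\psi_x$,
$$\Phi_N(x,x,q_x)=e^{te_N}\langle\psi_x,e^{-t\mathsf H}\psi_x\rangle\ge p_N(x)\exp\Big(te_N-t\frac{\mathcal Q(\psi_x)}{p_N(x)}\Big).$$
Since $\Omega_N$ is a normalized eigenfunction with energy $e_N$,
$$\int\Big(\mathcal Q(\psi_x)+p_N(x)\sum_{i\le k}V(x_i)\Big)dx=e_N-\sum_{i\le k}\int(\partial_i\Omega_N)^2.$$
Use $x_i\le V(x_i)$ and apply Jensen's inequality again, now for $p_N(x)\,dx$. This gives
$$\int e^{-t\sum x_i}\Phi_N(x,x,q_x)\,dx\ge\exp\Big(t\sum_{i\le k}\int(\partial_i\Omega_N)^2\Big).\tag{25}$$

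Integrating by parts over ordered vectors, with $\lambda$ evaluated at time $0$,
$$2\int(\partial_i\Omega_N)^2=-\int\Omega_N^2\,\partial_i^2\log\Omega_N=\omega+\mathbb E_N\sum_{j\ne i}(\lambda_i-\lambda_j)^{-2}.$$
By convexity, $\sum_{i\le k}(\lambda_i-\lambda_{i+1})^{-2}\ge k^3(\lambda_1-\lambda_{k+1})^{-2}$. Therefore (F1), Fatou's lemma and Jensen's inequality give
$$\liminf_N\sum_{i\le k}\int(\partial_i\Omega_N)^2\ge\frac{k^3}{2\big(\mathbb E[\mathcal A_1(0)-\mathcal A_{k+1}(0)]\big)^2}\ge ck^{5/3}.$$
The last step uses $\mathbb E[-\mathcal A_{k+1}(0)]\le Ck^{2/3}$, which follows from (13). Combining this with (24) and (25) completes the proof. ∎
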